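# The ∞-de Rham space of an arbitrary $C^\infty$-scheme and the quotient by germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov and Kremnizer described the ∞-de Rham space of a $C^\infty$-scheme as a quotient by the germ of the diagonal, under two hypotheses. We show that these hypotheses together hold only for manifolds, and we give a presentation by germs for every $C^\infty$-scheme. We then compare the cohomology of the de Rham space with that of the actual quotient by germs. They agree for all locally contractible closed subsets of $\mathbb R^n$, and we compute the difference exactly for all compact subsets. Whether the difference vanishes is independent of ZFC, already in degree one for a convergent sequence.

## 1. Introduction

### Setting

A *scheme* is an affine $C^\infty$-scheme $\operatorname{Spec}A$, viewed as the functor $B\mapsto\operatorname{Hom}(A,B)$. The ∞-radical $\sqrt I$ of an ideal consists of those $a$ for which the $C^\infty$-localization $(A/I)\{a^{-1}\}$ is zero. Put
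$$B_{\rm red}=B/\sqrt0,\qquad X_{\rm dR}(B)=X(B_{\rm red}).$$
Call $X$ *injective* ($\mathrm R_\infty$-injective in [BK1]) if $X(B)\to X_{\rm dR}(B)$ is onto for every $B$.

Let $Y\subset T=\operatorname{Spec}A$ be a closed subscheme with ideal $J$. Its *∞-neighbourhood* and its *germ* are
$$\widehat T_Y=\operatorname*{colim}_{\sqrt{\mathfrak a}=\sqrt J}\operatorname{Spec}A/\mathfrak a,\qquad T_Y=\operatorname{Spec}A/\mathfrak g_J,$$
where $\mathfrak g_J=\{a: a=aj\text{ for some }j\in J\}$. Colimits and quotients are taken in presheaves.

Let $Z\subset\mathbb R^n$ be the set of real points of $C^\infty(\mathbb R^n)/I$. This ring is *point-determined* if $I$ contains every function vanishing on $Z$. It is *germ-determined* if $a\in I$ whenever the germ $a_p$ lies in $I_p$ for all $p\in Z$. Finitely presented rings and point-determined rings are germ-determined. Manifolds may have components of different dimensions.

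### Previous results

The main theorem of Borisov and Kremnizer [BK1, Propositions 5, 8, 9, 11] has two parts.

- If $X$ is injective, then $X_{\rm dR}$ is the quotient of $X$ by $\widehat{(X\times X)}_\Delta$.
- If moreover $X\times X$ is finitely generated and point-determined, then the germ $(X\times X)_\Delta$ is the smallest closed subscheme containing this relation.

Their sequel passes from ∞-neighbourhoods to germs by assuming integrability, and asks about the obstructions [BK2, §2.2.3].

The strongest later statement I know is Taroyan's $C^\infty$-de Rham theorem [Ta]. It asserts that functions on the de Rham stack of any derived manifold compute the constant sheaf cohomology of the underlying space. I do not use that statement, and I return to it after Theorem D.

### Results

The first theorem removes both hypotheses of [BK1].

**Theorem A.** *Let $X$ be any scheme. Choose a closed embedding $X\subset P=\mathbb R^S$, where $S$ may be infinite. Embed $X$ diagonally in $P^{k+1}$, and let $N_k$ and $G_k$ be its ∞-neighbourhood and germ there.*

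1. *$N_\bullet$ is the nerve of an equivalence relation with quotient $X_{\rm dR}$.*
2. *$G_k$ is the smallest closed subscheme of $P^{k+1}$ containing $N_k$. Moreover $G_\bullet$ is the nerve of an equivalence relation, whose quotient we denote by $X_{\rm germ}$.*
3. *For every closed embedding $Y\subset T$ and every finitely presented $B$, one has $\widehat T_Y(B)=T_Y(B)$. In particular $X_{\rm dR}(B)=X_{\rm germ}(B)$ for such $B$.*

The second theorem says exactly when the ambient space can be dispensed with.

**Theorem B.** *Let $X=\operatorname{Spec}C^\infty(\mathbb R^n)/I$ be germ-determined, with real points $Z$. The following are equivalent.*

1. *$X\to X_{\rm dR}$ is the quotient by $\widehat{(X\times X)}_\Delta$.*
2. *$X$ is injective.*
3. *$X_{\rm red}$ is the germ of a manifold along $Z$. That is, there is a locally closed submanifold $M\supset Z$ such that $\sqrt I$ consists of the functions vanishing on a neighbourhood of $Z$ in $M$.*

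*If $X$ is finitely presented or point-determined, these conditions hold if and only if $Z$ is a submanifold.*

If $X\times X$ is finitely generated and point-determined, so is its retract $X$. Hence the two hypotheses of [BK1] together force $X$ to be a manifold.

Our main result compares $X_{\rm dR}$ and $X_{\rm germ}$ in cohomology. For a functor $F$ from finitely generated $C^\infty$-rings to sets, put
$$R\Gamma(F)=R\!\varprojlim_{(B,\ x\in F(B))}B=R\operatorname{Hom}(\mathbb R[F],\mathcal O),\qquad \mathcal O(B)=B.$$
Write $H^*(F)$ for its cohomology. Let $\mathcal N$ be the set of strictly increasing maps $\mathbb N\to\mathbb N$, ordered pointwise, and put
$$V_x=\{v\in\mathbb R^{\mathbb N}: v(i)=O(2^{-x(i)})\},\qquad \Lambda^p={\varprojlim_{x\in\mathcal N}}^{p}\,V_x .$$
We write $H^*(Z)$ for sheaf cohomology with constant coefficients $\mathbb R$.

**Theorem C.** *Let $X\subset\mathbb R^n$ be finitely presented or point-determined, with real points $Z$. Then $H^*(X_{\rm germ})=H^*(Z)$, so $X_{\rm dR}\to X_{\rm germ}$ induces a map $c:H^*(Z)\to H^*(X_{\rm dR})$.*

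1. *If $Z$ is compact, then*
$$H^m(X_{\rm dR})\ \cong\ H^m(Z)\ \oplus\bigoplus_{\substack{0\le q<m\\ \dim H^q(Z)=\infty}}\Lambda^{m-q},$$
*and $c$ is the inclusion of the first summand.*
2. *If $Z$ is locally contractible, compact or not, then $c$ is an isomorphism.*
3. *The map $c$ is an isomorphism for all such $X$ if and only if $\Lambda^p=0$ for all $p\ge1$.*

**Theorem D.**

1. *The continuum hypothesis (CH) implies $\Lambda^1\ne0$. So under CH, for compact $Z$, the map $c$ is an isomorphism exactly when all Betti numbers of $Z$ are finite.*
2. *The Open Colouring Axiom (OCA) implies $\Lambda^1=0$.*
3. *Relative to a weakly compact cardinal, it is consistent that $\Lambda^p=0$ for all $p\geq1$, and hence that $c$ is always an isomorphism.*

For $Z=\{0,1,\frac12,\frac13,\dots\}$, Theorem C gives $H^1(X_{\rm dR})=\Lambda^1$, while $H^1(Z)=0$. The vanishing of $H^1(X_{\rm dR})$ is therefore independent of ZFC.

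Derived test objects give the same cohomology (§5.6). So if "functions" in [Ta] means derived global sections of $\mathcal O$, the unrestricted de Rham theorem needs an additional hypothesis, and Theorem C(3) identifies it.

**Credit for methods.** Lemma 1 is a variant of du Bois-Reymond's theorem, and the comparison of rates of vanishing follows the appendices of [BK1]. Passing to a smooth ambient space is Hartshorne's device. The double complex in §5.2 is the standard one of crystalline cohomology, as in [BdJ], and Lemma 6 uses Weil's Čech–de Rham argument. The groups $\Lambda^p$ belong to the theory of derived completion of locally convex spaces [Pa, Pr]. As I recall, their non-vanishing under CH is known there (see [We]), and I do not claim it as new. Section 6 adapts ideas from [MP, To, BBMT].

## 2. Orders of vanishing

Write $Z(f)$ for the zero set of $f$, and $\|\cdot\|_k$ for the $C^k$ supremum norm. For an ideal $I\subset C^\infty(\mathbb R^S)$, [MR, Lemma 2.2] gives
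$$a\in\sqrt I\iff Z(f)\subset Z(a)\text{ for some }f\in I. \tag{1}$$
It is stated there with equality of zero sets; to get that form, replace $f$ by $fa$. We also use that $1-b$ is a unit when $b\in\sqrt0$ [BK1, Proposition 1].

A *gauge* is a smooth function $\theta:\mathbb R\to[0,\infty)$ vanishing exactly at $0$. Put $\theta^*(t)=\max_{|s|\le t}\theta(s)$.

**Lemma 1.** *Let $\mu_1,\mu_2,\ldots:(0,\infty)\to(0,\infty)$ be nondecreasing. There is a gauge $\theta$, which is a $C^\infty$-limit of functions vanishing near $0$, such that for all $j,k$,*
$$\max_{|s|\le t}|\theta^{(k)}(s)|=o(\mu_j(t))\qquad(t\to0).$$

*Proof.* Choose smooth $\chi_m\ge0$, bounded with all derivatives and vanishing exactly on $[-1/m,1/m]$. Scale them so that $\|\chi_m\|_m\le2^{-m}\min(1,\mu_1(1/m),\dots,\mu_m(1/m))$. Put $\theta=\sum\chi_m$. On $[-t,t]$ only terms with $m>1/t$ contribute. For small $t$, their $k$-th derivatives sum to at most $\mu_j(t)\sum_{m>1/t}2^{-m}$. ∎

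**Lemma 2.** *In any $C^\infty$-ring, $a\in\sqrt I$ if and only if $\theta(a)\in I$ for some gauge $\theta$.*

*Proof.* Taking preimages, we may assume the ring is free. "If" follows from (1).

Conversely, let $f\in I$ with $Z(f)\subset Z(a)$. Both are functions on some $\mathbb R^n$. For $R\in\mathbb N$, the function
$$\mu_R(t)=\inf\big(\{1\}\cup\{|f(x)|:|x|\le R,\ |a(x)|\ge t\}\big)$$
is positive and nondecreasing. Apply Lemma 1 to all the powers $\mu_R^l$. Near each point of $Z(f)$ we get $\theta^{(k)}(a)=O(|f|^l)$ for all $k,l$. So every partial derivative of $\theta(a)/f$ is $O(f^2)$ there. The extension of $\theta(a)/f$ by zero is therefore smooth, and $\theta(a)\in(f)$. ∎

For an ideal $J\subset C^\infty(\mathbb R^S)$, let $J_\theta$ be the ideal generated by all $\theta(j^2)$ with $j\in J$. By (1), $\sqrt{J_\theta}=\sqrt J$. If $b=\sum c_l\,\theta(j_l^2)$ and all $j_l$ vanish at $z$, then for every constant $C$,
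$$\sup_{|x-z|\le Ct}|b(x)|=O(\theta^*(t))\qquad(t\to0). \tag{2}$$
Indeed, $j_l^2\le t$ on that ball for small $t$. Here distances are measured in the finitely many variables involved.

## 3. Proof of Theorem A

For any closed embedding $Y\subset T$ with ideal $J$,
$$\widehat T_Y(B)=\{\phi:A\to B\mid \phi(J)\subset\sqrt0\}. \tag{3}$$
To see this, note that the colimit is a directed union of subfunctors of $T$. If $\phi$ kills an ideal with radical $\sqrt J$, Lemma 2 gives $\phi(J)\subset\sqrt0$. Conversely, if $\phi(J)\subset\sqrt0$, Lemma 2 shows that $J\cap\ker\phi$ has radical $\sqrt J$.

For $\phi$ as in (3) and $j\in J$, the element $1-\phi(j)$ is a unit. Hence $\widehat T_Y\subset T_Y$.

**Part 1.** By (3), $N_k(B)$ consists of the tuples in $P(B)^{k+1}$ whose entries have a common image in $P(B_{\rm red})$, lying in $X(B_{\rm red})$. The map $P(B)\to P(B_{\rm red})$ is onto. So $N_\bullet$ is the Čech nerve of the surjection $N_0\to X_{\rm dR}$.

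**Part 2.** For the first assertion it suffices to show $\bigcap_\theta J_\theta\subset\mathfrak g_J$ for every ideal $J$ of a free ring. Let $a$ lie in the intersection, and view it as a function on some $\mathbb R^n$. By compactness, the functions
$$\mu_R(t)=\inf\Big(\{1\}\cup\Big\{\sup_{|x-z|\le t}|a(x)|\ :\ z\in\operatorname{supp}a,\ |z|\le R\Big\}\Big)$$
are positive. Choose $\theta$ with $\theta^*=o(\mu_R)$ for all $R$.

Write $a=\sum c_l\theta(j_l^2)$, adding finitely many variables if necessary, and put $j=\sum j_l^2$. By (2), $Z(j)$ is disjoint from $\operatorname{supp}a$. So some smooth $u$ satisfies $uj=1$ on $\operatorname{supp}a$. Thus $a=a\cdot uj\in\mathfrak g_J$.

For the second assertion, let $I$ be the ideal of $X$ in $P$. A function $a$ lies in the ideal of $G_k$ exactly when there are a finite $S'\subset S$ and $g\in I\cap C^\infty(\mathbb R^{S'})$ such that $a$ is a function on $(\mathbb R^{S'})^{k+1}$ vanishing near the diagonal copy of $Z(g)$. Indeed, if $a=aj$, take $g$ to be the restriction of $j$ to the diagonal. For the converse, take $j$ to be a suitable multiple of $g(x_0)^2+\sum|x_i-x_0|^2$. It follows that the $G_k$ are stable under projections, diagonals and permutations.

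Given such an $a$ with $k\geq 1$, put $\delta(x)=\min\big(1,\operatorname{dist}((x,\dots,x),\operatorname{supp}a)\big)$, using the maximum metric. Choose a smooth $\chi(x,y)$ equal to $1$ near the diagonal copy of $Z(g)$ and zero where $|x-y|\ge\delta(x)$. Then $a\prod_{i=1}^k\chi(x_0,x_i)=0$. So $a$ lies in the ideal generated by the functions $1-\chi(x_0,x_i)$. Therefore
$$G_k=\{(x_0,\dots,x_k):(x_0,x_i)\in G_1\text{ for all }i\}.$$
Together with the stability above, this says that $G_1$ is an equivalence relation on $G_0$ with nerve $G_\bullet$.

**Part 3.** Let $\phi:A\to B=C^\infty(\mathbb R^m)/(g_1,\dots,g_s)$ kill $\mathfrak g_J$, and let $j\in J$. If $\chi\in C^\infty(\mathbb R)$ vanishes near $0$, then $\chi=\chi\chi'$ for some smooth $\chi'$ vanishing at $0$, so $\chi(j)\in\mathfrak g_J$. Hence $\phi(j)$ vanishes at every real point of $B$. Applying (1) with $f=\sum g_i^2$ gives $\phi(j)\in\sqrt0$. Now use (3). ∎

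The next result shows that Theorem C cannot be proved by comparing $N_\bullet$ and $G_\bullet$ term by term. It also shows that the word "reflection" in [BK1, Proposition 9] must be understood among *closed* subschemes of $X\times X$. A footnote in [BK1] anticipates such obstructions.

**Proposition 3.** *Let $Z$ be a closed, non-open subset of a manifold $M$. The map from germs along $Z$ to $\varprojlim_{Z(f)=Z}C^\infty(M)/(f)$ is not surjective.*

*Proof.* In a chart, choose disjoint closed balls $D_m\subset M\setminus Z$ converging to a point of $Z$. Choose non-smooth $C^m$ functions $u_m$, supported in the interior of $D_m$, with $\|u_m\|_m<2^{-m}$. For each $f$, mollification gives smooth $v_m^f$ supported in $D_m$ with
$$\|v_m^f\|_m<2^{-m},\qquad\|(v_m^f-u_m)/f\|_m<2^{-m}.$$
Then $a_f=\sum_m v_m^f$ is smooth. If $g=fh$ and $Z(g)=Z$, the smooth function
$$(v_m^f-v_m^g)/f=(v_m^f-u_m)/f-h\,(v_m^g-u_m)/g$$
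has $C^k$ norm $O(2^{-m})$ for each fixed $k$. So $a_f-a_g\in(f)$, and $(a_f)$ is an element of the limit.

Suppose it comes from a smooth function $a$. Then for each $f$ we have $|a-u_m|\le C_f|f|$ on $D_m$, uniformly in $m$. Pick $q_m\in D_m$ with $e_m=|(a-u_m)(q_m)|>0$, and fix $f_0$ with zero set $Z$. Apply Lemma 1 to $\mu(t)=\min(\{1\}\cup\{e_m:|f_0(q_m)|\ge t\})$. Then $f=\theta(f_0)$ satisfies $f(q_m)=o(e_m)$, a contradiction. ∎

## 4. Proof of Theorem B

By (3), $\widehat{(X\times X)}_\Delta=X\times_{X_{\rm dR}}X$. So conditions 1 and 2 are equivalent. Put $J=\sqrt I$.

**3 implies 2.** Choose a smooth $r:\mathbb R^n\to\mathbb R^n$ that agrees near $Z$ with a tubular retraction onto $M$. The components of $r-\mathrm{id}$ lie in $J$. For $a\in I$, the function $a\circ r$ vanishes near $Z$ in $\mathbb R^n$. It is therefore fixed by multiplication by some function vanishing near $Z$, so it lies in $\mathfrak g_J$.

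Lift a point of $X(B_{\rm red})$ to $\phi:C^\infty(\mathbb R^n)\to B$. Then $\phi(J)\subset\sqrt0$, so $\phi$ kills $\mathfrak g_J$. Thus $\phi\circ r^*$ kills $I$ and agrees with $\phi$ modulo $\sqrt0$.

**2 implies 3.** First, $J$ is germ-determined. Suppose $a_p\in J_p$ for all $p\in Z$; off $Z$ this holds automatically. By (1), there are a locally finite partition of unity $(\rho_i)$ and elements $g_i\in I$ with $Z(g_i)\cap\operatorname{supp}\rho_i\subset Z(a)$. Then $g=\sum\rho_ig_i^2$ lies in $I$ and $Z(g)\subset Z(a)$. So $a\in J$.

Next apply injectivity to $B=C^\infty(\mathbb R^n)/I_\theta$, whose reduction is $C^\infty(\mathbb R^n)/J$. For every gauge $\theta$ we obtain a smooth $r:\mathbb R^n\to\mathbb R^n$ such that
$$r^*I\subset I_\theta,\qquad\text{the components of }r-\mathrm{id}\text{ lie in }J. \tag{4}$$

Fix $p\in Z$. Choose $j_1,\dots,j_e\in J$ whose differentials at $p$ form a basis of $\{dj(p):j\in J\}$. Take coordinates $(u,v)$ on a box $Q$ around $p$, with $v=(j_1,\dots,j_e)$. Let $M^p=\{v=0\}\subset Q$ and $\pi(u,v)=(u,0)$. Note that $Z\cap Q\subset M^p$.

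*Claim. For every $q\in Z$ close enough to $p$, each element of $J$ vanishes on a neighbourhood of $q$ in $M^p$.*

Suppose not. Then there are $q_m\to p$ in $Z$, possibly equal to $p$, and $h_m\in J$ with $q_m\in\operatorname{supp}(h_m|_{M^p})$. Let $\rho\in C_c^\infty(Q)$ equal $1$ on a smaller open box $Q'$ around $p$. We may assume all $q_m$ lie in $Q'$.

The function $\rho\cdot(h_m\circ\pi)$ vanishes on the common zeros of $h_m,j_1,\dots,j_e$, so it lies in $J$. By Lemma 2, composing it with a gauge gives $a_m\in I$. On $Q'$ we have $a_m=a_m\circ\pi$, and
$$\mu_m(t)=\sup\{|a_m(x)|:x\in M^p\cap Q',\ |x-q_m|\le t\}>0 .$$
Choose $\theta$ with $\theta^*=o(\mu_m)$ for all $m$, and take $r$ as in (4).

By the choice of the $j_i$, the differential of $r-\mathrm{id}$ at $p$ vanishes on $T_pM^p$. So $s=\pi\circ r|_{M^p}$ is a local diffeomorphism near $p$. For a fixed large $m$, it fixes $q_m$ and has a Lipschitz local inverse there. Near $q_m$ in $M^p$ we have $a_m\circ s=a_m\circ r$. Hence, for some $C$ and all small $t$,
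$$\mu_m(t)\le\sup_{|x-q_m|\le Ct}|a_m(r(x))|=O(\theta^*(t))$$
by (4) and (2). This contradicts the choice of $\theta$ and proves the claim.

Thus for $q\in Z$ near $p$, the ideal $J_q$ is exactly the ideal of $M^p$ at $q$. These germs of submanifolds form a section over $Z$ of the sheaf of sets
$$W\mapsto\{\text{closed submanifolds of }W\}.$$
A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood [Go, II.3.3.1]. This gives a submanifold $M\supset Z$ whose ideal at every $q\in Z$ is $J_q$. Since $J$ is germ-determined, condition 3 follows.

Finally, suppose $X$ is finitely presented or point-determined. Then $I$ contains a function with zero set exactly $Z$, and $J$ is the ideal of all functions vanishing on $Z$. So condition 3 forces $Z$ to be open in $M$. Conversely, if $Z$ is a submanifold, take $M=Z$. ∎

## 5. Proof of Theorem C

Now $P=\mathbb R^n$, and $\sqrt I$ is the ideal of all functions vanishing on $Z$. So $X_{\rm dR}$, $N_\bullet$ and $G_\bullet$ depend only on $Z\subset P$. The ring of $G_k$ is the ring of germs along the diagonal copy of $Z$, and
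$$N_k=\bigcup_{Z(f)=Z}\operatorname{Spec}C^\infty(P^{k+1})/(f).$$
This union is directed by divisibility.

### 5.1. Pro-vector spaces

Let $\mathcal V$ be the category of real vector spaces of cardinality at most $2^{\aleph_0}$. Let $\mathcal M$ be the abelian category of linear functors $\mathcal V\to\mathrm{Vect}$, and let $\iota\in\mathcal M$ be the inclusion.

For a pro-object $V=\{V_i\}$ put $h_V=\operatorname{colim}\operatorname{Hom}(V_i,-)$. The functor $V\mapsto h_V$ is exact, because exact sequences in $\mathcal V$ split. For a bounded-below complex of pro-objects define
$$R\varprojlim V^\bullet=R\operatorname{Hom}_{\mathcal M}(h_{V^\bullet},\iota).$$
This preserves quasi-isomorphisms. The directed colimit $h_V$ has the standard projective resolution with terms $\bigoplus_{i_0\le\dots\le i_p}\operatorname{Hom}(V_{i_0},-)$. So for a single system we recover the Roos complex $\prod_{i_0\le\dots\le i_p}V_{i_0}$, which computes the usual groups $\varprojlim^p$.

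**Lemma 4.** *Let $F_\bullet$ be the nerve of an equivalence relation with quotient $F$. Suppose each $F_k$ is a directed colimit of representables $\operatorname{Spec}B_{k,i}$. Then $R\Gamma(F)$ is naturally $R\varprojlim$ of the cosimplicial pro-vector space $k\mapsto\{B_{k,i}\}_i$.*

*Proof.* Precomposition with $\mathcal O$ is an exact functor from $\mathcal M$ to vector-space-valued functors on rings, and it sends $\iota$ to $\mathcal O$. By Yoneda, its left adjoint $\Phi$ sends $\mathbb R[\operatorname{Spec}B]$ to $\operatorname{Hom}_{\mathbb R}(B,-)$. By adjunction, $R\Gamma(F)=R\operatorname{Hom}(L\Phi\,\mathbb R[F],\iota)$.

The complex $\mathbb R[F_\bullet]$ resolves $\mathbb R[F]$. Its terms are directed colimits of projectives, hence $\Phi$-acyclic. Applying $\Phi$ to it gives the result. ∎

### 5.2. Reduction to differential forms

For closed $Y\subset\mathbb R^m$ put
$$\widehat\Omega^q(\mathbb R^m,Y)=\{\Omega^q(\mathbb R^m)/f\,\Omega^q(\mathbb R^m)\}_{Z(f)=Y}.$$
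Three operations induce maps of these pro-objects.

- The differential does, since $d(f^2\Omega)\subset f\Omega$.
- Pullback by a smooth map of pairs $\varphi:(\mathbb R^m,Y)\to(\mathbb R^{m'},Y')$ does. If $Z(f)=Y$ and $Z(g)=Y'$, Lemma 2 gives a gauge with $\varphi^*\theta(g)\in(f)$.
- Integration over $[0,1]$, from the pair $(\mathbb R\times\mathbb R^m,\mathbb R\times Y)$ to $(\mathbb R^m,Y)$, does, since it is $C^\infty(\mathbb R^m)$-linear.

The usual homotopy formula therefore shows that smoothly homotopic maps of pairs induce chain homotopic maps.

Consider the double complex $D^{k,q}=\widehat\Omega^q(P^{k+1},Z)$, which is cosimplicial in $k$. The diagonal $(P,Z)\to(P^{k+1},Z)$ is a homotopy equivalence of pairs, by a linear homotopy. So restriction to the diagonal gives a quasi-isomorphism $\operatorname{Tot}D\to\widehat\Omega^\bullet(P,Z)$.

For a monotone map $\beta:[k]\to[1]$, let $h_\beta$ be the $C^\infty(P^{k+1})$-algebra endomorphism of forms that multiplies the coordinate differentials of the $i$-th factor by $\beta(i)$. These maps satisfy $h_\beta\alpha_*=\alpha_*h_{\beta\alpha}$ for every cosimplicial operator $\alpha$. For $q>0$ they form a cosimplicial homotopy from $0$ to the identity of $D^{\bullet,q}$. So the projection $\operatorname{Tot}D\to D^{\bullet,0}$ is also a quasi-isomorphism.

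The same argument applies to germs of forms along $Z$, compatibly with the map from germs to $\widehat\Omega$. Let $\Omega_Z^\bullet$ be the complex of germs along $Z$ of forms on $P$. By Lemma 4, the map $R\Gamma(X_{\rm germ})\to R\Gamma(X_{\rm dR})$ is identified with
$$\Omega^\bullet_Z\longrightarrow R\varprojlim\widehat\Omega^\bullet(P,Z). \tag{5}$$
The left side is the complex of global sections of a soft resolution of the constant sheaf on $Z$. Thus $H^*(X_{\rm germ})=H^*(Z)$.

### 5.3. Orders of vanishing as completions

For a locally convex space $E$, let $\operatorname{Fr}E$ be the inverse system of its Hausdorff completions with respect to countable families of continuous seminorms. This is an additive functor to pro-vector spaces, with a natural map $E\to\operatorname{Fr}E$. All spaces used below, and these completions, lie in $\mathcal V$.

Suppose $E$ is an increasing union of subspaces $E_m$ and carries an increasing sequence of norms $\|\cdot\|_k$. Call a seminorm $\nu$ *of finite order* if there is one $k$ such that $\nu\le C_m\|\cdot\|_k$ on every $E_m$. Give $E$ the topology defined by all such seminorms. A linear map $T:E\to E'$ is continuous provided that
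$$T\text{ maps each }E_m\text{ into some }E'_{m'},\quad\text{and}\quad\|Tx\|_k\le C_{m,k}\|x\|_{k+1}\text{ on }E_m. \tag{6}$$
We use this topology on the space $\Omega_c^q(U)$ of compactly supported forms, filtered by an exhaustion of $U$ by compact sets.

**Lemma 5.** *For bounded open $U\subset P$, there is an isomorphism*
$$\operatorname{Fr}\Omega_c^q(U)\cong\{f\,\Omega^q(P)\}_{\{f\ne0\}=U},$$
*compatible with $d$ and with inclusions of open sets.*

*Proof.* If $\{f\ne0\}=U$, the norms $\omega\mapsto\|\omega/f\|_k$ have finite order. Let $\tau_f$ be the topology they define. We show that these topologies are cofinal.

Let $\nu_1,\nu_2,\ldots$ be seminorms of finite order. Let $(\rho_i)_{i\geq1}$ be a locally finite partition of unity on $U$ with compact supports. Then $\nu_j(\rho_i\psi)\le C_{ij}\|\psi\|_{k(j)}$ for all $\psi\in\Omega_c^q(U)$. Choose $c_i>0$ with
$$c_i\max(\|\rho_i\|_i,C_{i1},\dots,C_{ii})\le2^{-i}.$$
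The function $f=\sum c_i\rho_i$ is smooth on $P$ and nonzero exactly on $U$. Moreover
$$\nu_j(f\psi)\le\Big(\sum_ic_iC_{ij}\Big)\|\psi\|_{k(j)},$$
and the sum is finite. So every $\nu_j$ is $\tau_f$-continuous.

The completion for $\tau_f$ is $fE$, where $E$ is the closure of $\Omega^q_c(U)$ in $\Omega^q(P)$. A gauge $\theta$ from Lemma 1 is a limit of functions vanishing near $0$, so $\theta(f)\Omega^q(P)\subset E$. Thus
$$f\theta(f)\,\Omega^q(P)\subset fE\subset f\,\Omega^q(P),$$
which gives the isomorphism. All these completions inject continuously into $\Omega^q(P)$, which gives the compatibilities. ∎

Call a locally convex space *elementary* if it has finite or countable dimension and every seminorm on it is continuous. Every linear map between elementary spaces is continuous.

**Lemma 6.** *As a complex of locally convex spaces, $\Omega_c^\bullet(U)$ is homotopy equivalent to a complex of elementary spaces.*

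*Proof.* Take a locally finite cover of $U$ by open balls $U_i$ with compact closures in $U$, and a subordinate partition of unity $(\rho_i)$. Each ball meets only finitely many others. Put
$$C^{p,q}=\bigoplus_{i_0<\dots<i_p}\Omega_b^q(U_{i_0}\cap\dots\cap U_{i_p}),$$
where $\Omega_b$ denotes forms that are bounded with all derivatives. Filter this space by finite subsums and give it the finite-order topology.

Augment the rows by $\Omega_c^q(U)$. They are contracted by $(h\omega)_{i_0\dots i_{p-1}}=\sum_i\rho_i\,\omega_{ii_0\dots i_{p-1}}$.

Augment the columns by the elementary spaces $\check C^p$ of finitely supported real Čech cochains. They are contracted by radial homotopies on the convex intersections. All these operators satisfy (6).

For either augmented total complex, with differential $\partial$, we have $\partial h+h\partial=1+T$, where $T$ has bidegree $(-1,1)$ or $(1,-1)$. Since $q$ is bounded, $T$ is nilpotent. So $1+T$ is a null-homotopic automorphism with continuous inverse, and the augmented total complex is continuously contractible. Hence both maps
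$$\Omega_c^\bullet(U)\to\operatorname{Tot}C\leftarrow\check C^\bullet$$
are homotopy equivalences. ∎

For elementary $H$, put $\Lambda^p(H)=\varprojlim^p\operatorname{Fr}H$. If $\dim H<\infty$, then $\operatorname{Fr}H\cong H$, so $\Lambda^p(H)=0$ for $p\geq1$.

Suppose instead that $H$ has a basis $(e_i)_{i\in\mathbb N}$. The norms $\sup_i2^{x(i)}|v(i)|$, for $x\in\mathcal N$, are cofinal: given seminorms $\nu_j$, choose $x$ with $2^{-x(i)}\max_{j\le i}\nu_j(e_i)\le2^{-i}$. The completion for this norm lies between $V_{x+\mathrm{id}}$ and $V_x$. So $\operatorname{Fr}H\cong\{V_x\}$ and $\Lambda^p(H)\cong\Lambda^p$.

The intersection $\bigcap_xV_x$ consists of the finitely supported sequences. Thus $\Lambda^0(H)=H$ in both cases.

### 5.4. The compact case

Let $Z$ be compact, and let $W\supset Z$ be an open ball. Put
$$K=\operatorname{Cone}\big(\Omega_c^\bullet(W\setminus Z)\to\Omega_c^\bullet(W)\big).$$
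The natural map $K\to\Omega_Z^\bullet$ is a quasi-isomorphism.

If $Z(f)=Z$ and $\{g\ne0\}=W$, then $(f,g)=(1)$. So, with $\Omega=\Omega^q(P)$, the sequence
$$0\to fg\,\Omega\to g\,\Omega\to\Omega/f\Omega\to0$$
is exact.

The products $fg$ are cofinal among functions that are nonzero exactly on $W\setminus Z$. Given such a function $h$, take $\chi\in C_c^\infty(W)$ with values in $[0,1]$ and equal to $1$ near $Z$. Put $f=h^2+1-\chi$ and $g=h^2+\chi$. Then
$$fg=h^4+h^2+\chi(1-\chi)\in(h).$$

By Lemma 5, the map $\operatorname{Fr}K\to\widehat\Omega^\bullet(P,Z)$ is therefore a quasi-isomorphism. So (5) is identified with $K\to R\varprojlim\operatorname{Fr}K$.

By Lemma 6, $K$ is continuously homotopy equivalent to the cone of a map between complexes of elementary spaces. Any complex of elementary spaces splits by linear algebra, and the splitting is continuous. Hence there is a continuous homotopy equivalence
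$$K\simeq\bigoplus_qH^q(Z)[-q]$$
inducing the identity on cohomology, with each $H^q(Z)$ elementary. Applying $\operatorname{Fr}$ and then $R\varprojlim$ gives
$$H^m(X_{\rm dR})\cong\bigoplus_{p+q=m}\Lambda^p(H^q(Z)), \tag{7}$$
with $c$ the inclusion of the summand $p=0$. This proves part 1.

A chain map between complexes with zero differential is determined by its effect on cohomology. So (7) is compatible with the maps of cones obtained by enlarging $W$ or shrinking $Z$. It is therefore natural for inclusions of compact sets.

### 5.5. The general case

Put $Z_m=\{z\in Z:|z|\le m\}$. Let $F=X_{\rm dR}$, and let $F_m\subset F$ be the de Rham space of $Z_m$. We claim that
$$R\Gamma(F)\simeq R\varprojlim_mR\Gamma(F_m). \tag{8}$$

Restricting to finitely presented test rings does not change $R\Gamma$ of a functor represented by a finitely presented ring. By the resolutions in §5.1, it does not change $R\Gamma(N_k)$, $R\Gamma(F)$ or $R\Gamma(F_m)$ either. So we may work with finitely presented test rings.

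The right side of (8) is $R\Gamma(F')$, where $F'=\bigcup F_m$. An element of $F(B)$ lies in $F'(B)$ exactly when it is bounded on the real points of $B$.

Let $B=C^\infty(\mathbb R^l)/(g_1,\dots,g_s)$, and represent $x\in F(B)$ by a smooth map $\tilde x:\mathbb R^l\to P$. Put $U_m=\{|\tilde x|<m\}$ and $B_m=C^\infty(U_m)/(g_1,\dots,g_s)$. An element of a finitely presented ring is invertible if it vanishes at no real point. Hence
$$F'\times_F\operatorname{Spec}B=\bigcup_m\operatorname{Spec}B_m .$$
The $B_m$ are the sections of the fine sheaf $\mathcal C^\infty/(g_1,\dots,g_s)$ on an increasing open cover of $\mathbb R^l$. So $R\varprojlim B_m=B$.

The functor $F'$ is the homotopy colimit of these pullbacks over all $(B,x)$. Taking the derived limit gives $R\Gamma(F')\simeq R\Gamma(F)$, which is (8).

Likewise $\Omega_Z^\bullet=R\varprojlim\Omega^\bullet_{Z_m}$, since this tower is surjective with limit $\Omega^\bullet_Z$. So the cone of (5) is the derived limit of the corresponding cones for the $Z_m$. By (7) and the Milnor exact sequence, $c$ is an isomorphism whenever all the towers
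$$\{\Lambda^p(H^q(Z_m))\}_m,\qquad p\ge1,$$
have zero transition maps.

This holds if $\Lambda^p=0$ for all $p\ge1$. Conversely, for the convergent sequence, (7) gives $H^p(X_{\rm dR})=\Lambda^p$, while $H^p(Z)=0$ for $p\geq1$. This proves part 3.

If $Z$ is locally contractible, it is a retract of a neighbourhood in $P$ [Do, IV.8.12]. Restricting the retraction to a small polyhedral neighbourhood of $Z_m$ factors the inclusion $Z_m\to Z_{m+1}$ through a finite polyhedron. So $H^q(Z_{m+1})\to H^q(Z_m)$ factors through a finite-dimensional space, and it induces zero on $\Lambda^p$ for $p\ge1$. This proves part 2. ∎

### 5.6. Derived test objects

This subsection is needed only for the comparison with [Ta]. On finitely presented derived $C^\infty$-rings, put $F^d=F\circ\pi_0$. There are natural maps
$$R\Gamma(F^d,\mathcal O)\to R\Gamma(F^d,\pi_0\mathcal O)\leftarrow R\Gamma(F).$$
We check that both are equivalences for $F=X_{\rm dR}$.

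All three terms send homotopy colimits in $F$ to limits. Each $N_k$ is a directed union of the functors $E_f=\{x\in P^{k+1}:f(x)\text{ is nilpotent}\}$. So it suffices to treat $E_f$.

The functor $E_f^d$ is the colimit of the derived zero loci of the powers $f^m$. Indeed, the fibre of that colimit over $x$ is the space of paths from $1$ to $0$ in the algebraic localization $B[f(x)^{-1}]$. This space is contractible if $f(x)$ is nilpotent in $\pi_0B$, and empty otherwise.

Functions on the $m$-th derived zero locus form the Koszul complex of $f^m$. It has $\pi_0=C^\infty(P^{k+1})/(f^m)$ and $\pi_1=\operatorname{Ann}(f^m)=\operatorname{Ann}(f)$. The transition maps on $\pi_1$ are multiplication by $f$, hence zero. So all three terms equal $R\varprojlim_mC^\infty(P^{k+1})/(f^m)$.

## 6. Proof of Theorem D

Write $x\le^ky$ if $x(i)\le y(i)$ for all $i\ge k$, and $x\le^*y$ if this holds for some $k$. Each of these preorders on $\mathcal N$ defines the same pro-object $\{V_x\}$. A constant system on a directed set has no higher limits, so
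$$\Lambda^1=\operatorname{coker}\big(\mathbb R^{\mathbb N}\to\varprojlim\mathbb R^{\mathbb N}/V_x\big).$$

**Part 1.** Under CH, choose a $\le^*$-cofinal family $(x_\alpha)_{\alpha<\omega_1}$ with $x_\beta-x_\alpha\to\infty$ whenever $\alpha<\beta$.

Let $y_0,y_1,\ldots$ be an increasing sequence from this family. We claim that any decreasing sequence of cosets $a_l+V_{y_l}$ has nonempty intersection. Choose $n_1<n_2<\cdots$ such that
$$|a_m(i)-a_{l+1}(i)|\le2^{-y_l(i)}\qquad(l<m,\ i\ge n_m).$$
Put $a(i)=a_m(i)$ for $n_m\le i<n_{m+1}$, and $a(i)=0$ for $i<n_1$. Then $a$ lies in every coset.

So a decreasing family of cosets of the $V_{x_\alpha}$ can be continued at every countable limit stage. At each successor stage it can be continued in at least two ways. The inverse limit therefore has at least $2^{\aleph_1}>|\mathbb R^{\mathbb N}|$ elements, and $\Lambda^1\ne0$. The assertion about Betti numbers follows from Theorem C(1).

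**Part 2.** OCA says that every open graph on a separable metrizable space either has an uncountable clique or is covered by countably many independent sets. It is consistent relative to ZFC, and it implies that any $\aleph_1$ elements of $\mathcal N$ have a $\le^*$-upper bound [To].

Let $(a_x)$ satisfy $a_x-a_y\in V_x$ whenever $x\le^*y$. Let $L_x(i)$ be the closed interval with centre $a_x(i)$ and radius $(i+1)2^{-x(i)}$. Topologize $\mathcal N$ through the embedding $x\mapsto(x,a_x)\in\mathbb N^{\mathbb N}\times\mathbb R^{\mathbb N}$. Join $x$ and $y$ if $L_x(i)\cap L_y(i)=\emptyset$ for some $i$. This graph is open.

Suppose there is a clique of size $\aleph_1$, and let $z$ be a $\le^*$-upper bound for it. For each member $x$, we have $a_z(i)\in L_x(i)$ for all $i$ from some $i_x$ on. For $i<i_x$, choose a rational point of $L_x(i)$. Two distinct members have the same $i_x$ and the same rational points. They are not joined, a contradiction.

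So $\mathcal N$ is a countable union of independent sets. Since countable sets are $\le^*$-bounded, one of these, say $Y$, is $\le^*$-cofinal. For each $i$, the intervals $L_y(i)$ with $y\in Y$ meet pairwise, so they have a common point $a(i)$.

Given $x$, choose $y\in Y$ with $x+\mathrm{id}\le^*y$. Then $a-a_y\in V_x$, and hence $a-a_x\in V_x$. Thus $\Lambda^1=0$.

**Part 3.** We use the following theorem of Bannister, Bergfalk, Moore and Todorcevic [BBMT, Theorem 6.1 and the last paragraph of §3].

> After a finite-support iteration of Hechler forcing of weakly compact length, the following holds for every $p$. For each colouring $\gamma:\mathcal N^{p+1}\to\mathbb N$ there are $k\in\mathbb N$ and a map $F$ from nonempty tuples of length at most $p+1$ to $\mathcal N$ such that:
>
> - $x\le^kF(x)$, and $F(\sigma)\le^kF(\tau)$ whenever $\sigma$ is a subsequence of $\tau$;
> - $\gamma(F(\sigma_0),\dots,F(\sigma_p))$ has one value on all chains of subsequences $\sigma_0,\dots,\sigma_p$ of lengths $1,\dots,p+1$.

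Work in this model, and fix $p\ge1$. Represent a class in $\Lambda^p$ by a Roos cocycle $\varphi(x_0,\dots,x_p)\in V_{x_0}$ on $\le^*$-increasing tuples. Colour each such tuple by
$$\Big\lceil\sup_i2^{x_0(i)}|\varphi(x_0,\dots,x_p)(i)|\Big\rceil,$$
and colour all other tuples $0$. Take $k$ and $F$ as above, and let $C$ be the constant colour. From now on use the Roos complex of $(\mathcal N,\le^k)$.

For $l\le p$, define the barycentric subdivision
$$\operatorname{sd}(x_0,\dots,x_l)=\sum_{\pi\in\mathfrak S_{l+1}}\operatorname{sgn}(\pi)\,\big(F(\sigma^\pi_0),\dots,F(\sigma^\pi_l)\big),$$
where $\sigma_j^\pi$ is the subsequence with indices $\{\pi(0),\dots,\pi(j)\}$. This is an augmentation-preserving chain map in degrees at most $p$.

Both $\operatorname{sd}$ and the identity send $(x_0,\dots,x_l)$ to chains on $\{y:x_0\le^ky\}$. This set has a least element, so its chain complex is acyclic. The acyclic carrier theorem gives a homotopy $h$ from the identity to $\operatorname{sd}$ in degrees at most $p$, with the same carriers. Consequently $\varphi h$ is a Roos cochain, and
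$$\varphi'=\varphi\circ\operatorname{sd}=\varphi+\delta(\varphi h)$$
is a cocycle cohomologous to $\varphi$.

By the choice of $F$,
$$|\varphi'(x_0,\dots,x_p)(i)|\le\begin{cases}(p+1)!\,C\,2^{-x_0(i)}&i\ge k,\\(p+1)!\,C&i<k.\end{cases}$$
Let $\mathcal U$ be an ultrafilter on $\mathcal N$ containing all the sets $\{y:x\le y\}$. By this bound, the coordinatewise limit
$$\psi(x_0,\dots,x_{p-1})=\lim_{y\to\mathcal U}\varphi'(x_0,\dots,x_{p-1},y)$$
exists and lies in $V_{x_0}$. Passing to the limit in $\delta\varphi'(x_0,\dots,x_p,y)=0$ gives $\delta\psi=(-1)^p\varphi'$. Hence $\Lambda^p=0$, and Theorem C(3) completes the proof. ∎
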